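\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Basic Forms, Diffeology, and Infinite-Dimensional Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbit space of a smooth group action has a diffeological de Rham complex. Watts identified it with the complex of basic forms when a compact Lie group acts on a finite-dimensional manifold. We prove the same identification for every smooth action of a second countable Lie group, modelled on any locally convex space, on a Banach manifold. We do not assume that the action is proper, that the tangent spaces to the orbits are closed, or that the group has an exponential map.

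On Fr\'echet manifolds, we prove it for all second countable finite-dimensional groups, for gauge groups, and for diffeomorphism groups acting on several spaces of geometric structures. In all of these settings symplectic quotients carry a reduced $2$-form. Two counterexamples show that the main theorem is sharp: it fails for the group $\ell^\infty$ acting on a Hilbert space, and for a separable Hilbert space acting on a Fr\'echet space.
\end{abstract}

\maketitle

\section{Introduction}

Many of the quotients that arise in geometry come from infinite-dimensional groups acting on infinite-dimensional manifolds. Connections modulo gauge transformations and Lorentzian metrics modulo diffeomorphisms are two examples. Such a quotient $M/G$ is usually singular, and it may fail to be Hausdorff. It is always a diffeological space, however, and so it has a de Rham complex. To work with this complex, one would like to know that the orbit map $\pi:M\to M/G$ identifies it with the basic forms on $M$, that is, the forms that are invariant and horizontal.

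Watts proved this for compact Lie groups \cite[Theorem 3.20]{Wat12}. Karshon and Watts extended it to actions whose identity component acts properly \cite{KW16}, Watts to proper Lie groupoids \cite{Wat13}, and Lin to locally free actions of second countable groups \cite{Lin26}. The analogue for regular foliations is due to Hector, Mac\'ias-Virg\'os and Sanmart\'in-Carb\'on \cite{HMS11}, and Miyamoto proved it for large classes of singular foliations \cite{Miy21}. Barbieri, Watts and Ziegler obtained reduced $2$-forms on symplectic quotients by proper or locally free actions, among others \cite{BWZ24}. All of these results are finite-dimensional. In infinite dimensions, singular quotients have been studied by means of slices, which call for properness and further analytic hypotheses (see \cite{Ebi70}, \cite{DR18}, \cite{DR24}).

Our main result is that \emph{$\pi^*$ is an isomorphism onto the basic forms whenever a second countable Lie group acts smoothly on a Banach manifold} (Theorem~\ref{t:main}). The group may be modelled on any locally convex space, and there is no further condition on the action. It is natural to hope for the same statement for all connected groups, or on all Fr\'echet manifolds. We show that both extensions are false (Theorem~\ref{t:counter}).

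The difficulty is that two lifts of a plot of $M/G$ differ by a $G$-valued function that need not be continuous. After the preliminaries of Section~\ref{s:quotient}, we reduce the problem in Section~\ref{s:secant} to a condition on a single orbit. It says that limits of rescaled secants $(g\cdot x-x)/t$, as $g$ tends to the identity, lie in the closure of the tangent space to the orbit at $x$. The use of such difference quotients comes from lemmas of Karshon on orthogonal representations \cite[Lemmas 3.13 and 3.14]{Wat12}. Category arguments were already applied to this problem in \cite{HMS11} and \cite{Wat12}.

Sections~\ref{s:straighten} and~\ref{s:banach} verify the condition on Banach manifolds, and they contain the main new idea. We repeatedly replace a path $c$ in $G$ by
$$s\longmapsto c\left(\tfrac{1+s}{2}\right)\,c\left(\tfrac12\right)^{-1}\,c\left(\tfrac s2\right),$$
and magnify the manifold at each step. This keeps the endpoints and straightens the trajectory of $x$, using only multiplication and inversion in $G$.

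Section~\ref{s:frechet} treats three classes of actions on Fr\'echet manifolds, including the two examples with which we began (Theorem~\ref{t:frechet}). Section~\ref{s:symplectic} applies the results to symplectic quotients (Theorem~\ref{t:symplectic}). Section~\ref{s:counter} gives the counterexamples and an open question.

\section{The Geometric Quotient}\label{s:quotient}

In this section we fix our conventions and recall the criterion for a form to descend.

Manifolds and Lie groups are Hausdorff and are modelled on locally convex spaces. A map is smooth if its iterated directional derivatives exist and are jointly continuous (see \cite{Nee06}). Throughout, $G$ is a Lie group with identity $e$ and Lie algebra $\g$, acting smoothly on a Fr\'echet manifold $M$. We do not require $M$ to be second countable. For $\xi\in\g$ we write $\xi\cdot x\in T_xM$ for the infinitesimal action. The subspace $\g\cdot x$ of $T_xM$ need not be closed.

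A \emph{plot} of a manifold is a smooth map into it from an open subset of some $\RR^m$. Let $Z\subseteq M$ be an invariant subset, with orbit map $\pi_Z:Z\to Z/G$. The plots of $Z$ are the plots of $M$ with image in $Z$. The plots of $Z/G$ are the maps that lift locally to plots of $Z$. A \emph{diffeological $k$-form} $\alpha$ assigns a $k$-form $\alpha(p)$ on $U$ to every plot $p$ with domain $U$, in such a way that $\alpha(p\circ F)=F^*\alpha(p)$ for all smooth $F$. We refer to \cite{IZ13} for diffeology. The next lemma is well known, and we include a proof for completeness.

\begin{lemma}[Forms on Fr\'echet Manifolds]\label{l:forms}
Every diffeological form $\alpha$ on $M$ is given by $\alpha(p)=p^*a$ for a unique ordinary form $a$.
\end{lemma}

\begin{proof}
Work in a chart. Define $a_x(v_1,\dots,v_k)$ to be the value of $\alpha(t\mapsto x+\sum t_iv_i)$ on $(\partial_1,\dots,\partial_k)$ at $t=0$; this is the only possible choice. Compatibility with linear maps shows that $a_x$ is multilinear and alternating, and that $\alpha(A)|_0=A^*a|_0$ for every affine plot $A$. Applying $\alpha$ to plots $(s,t)\mapsto x(s)+\sum t_iv_i(s)$ shows that $a$ is smooth along smooth curves. On an open subset of a Fr\'echet space this implies smoothness \cite[Chapter I]{KM97}.

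Let $p$ be a plot defined near $0$. Taylor's formula gives $p(u)=A(u)+\sum u_iu_jw_{ij}(u)$, with $A$ affine and $w_{ij}$ smooth. Put $Q(t,r,u)=A(t)+\sum r_{ij}w_{ij}(u)$. Then $p$ and $A$ are the compositions of $Q$ with $u\mapsto(u,(u_iu_j),u)$ and $u\mapsto(u,0,u)$. These two maps have the same $1$-jet at $0$, so $\alpha(p)|_0=\alpha(A)|_0=p^*a|_0$.
\end{proof}

We therefore write $p^*\alpha$ for $\alpha(p)$.

\begin{proposition}[Souriau's Criterion]\label{p:souriau}
The map $\pi_Z^*:\Omega^k(Z/G)\to\Omega^k(Z)$ is injective. Its image consists of those $\alpha$ such that $p_1^*\alpha=p_2^*\alpha$ for all plots $p_1,p_2:U\to Z$ with $\pi_Z\circ p_1=\pi_Z\circ p_2$.
\end{proposition}

\begin{proof}
See \cite[6.38 and 6.39]{IZ13}.
\end{proof}

\begin{definition}[Basic Forms]
A form $\alpha$ on $M$ is \emph{basic} if it is $G$-invariant and $(\xi\cdot x)\hook\alpha=0$ for all $\xi\in\g$ and $x\in M$. It is \emph{basic along $Z$} if $(c\cdot p)^*\alpha=p^*\alpha$ for all plots $p:U\to Z$ and $c:U\to G$.
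\end{definition}

For such plots, the chain rule gives
\begin{equation}\label{e:chain}
d(c\cdot p)|_u(w)=c(u)_*\big(dp|_u(w)+\xi\cdot p(u)\big),\qquad \xi=c(u)^{-1}dc|_u(w)\in\g.
\end{equation}

\begin{lemma}\label{l:basic}
A form on $M$ is basic if and only if it is basic along $M$. In particular, pullbacks from $M/G$ are basic.
\end{lemma}

\begin{proof}
A basic form is basic along $M$ by \eqref{e:chain}. Conversely, constant plots $c$ give invariance. For horizontality, choose $p$ and $c$ near $0\in\RR^k$ with $p(0)=x$ and $c(0)=e$, whose partial derivatives at $0$ are $(0,v_2,\dots,v_k)$ and $(\xi,0,\dots,0)$. Then $(c\cdot p)^*\alpha=p^*\alpha$ gives $\alpha(\xi\cdot x,v_2,\dots,v_k)=0$. The last statement holds because $\pi\circ(c\cdot p)=\pi\circ p$.
\end{proof}

\section{Secant Vectors}\label{s:secant}

The purpose of this section is to reduce descent to a property of individual orbits.

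We will use the following fact about difference quotients. Let $F(b,y)$ be smooth, let $b_n\to b$, and suppose that $t_n\to0$ and $(y_n-y)/t_n\to w$. By joint continuity of the derivative,
\begin{equation}\label{e:quotient}
\frac{F(b_n,y_n)-F(b_n,y)}{t_n}=\int_0^1d_2F\big(b_n,y+s(y_n-y)\big)\Big(\frac{y_n-y}{t_n}\Big)\,ds\longrightarrow d_2F(b,y)(w).
\end{equation}

\begin{definition}[Secant Condition]
A vector $v\in T_xM$ is a \emph{secant vector} if there are sequences $g_n\to e$ in $G$ and $t_n\to0$ in $(0,\infty)$ such that, in a chart about $x$,
$$\frac{g_n\cdot x-x}{t_n}\longrightarrow v.$$
The point $x$ satisfies the \emph{secant condition} if every secant vector at $x$ lies in the closure of $\g\cdot x$.
\end{definition}

By \eqref{e:quotient}, this does not depend on the chart, and smooth equivariant maps send secant vectors to secant vectors.

\begin{proposition}[Comparison of Lifts]\label{p:lifts}
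Let $G$ be second countable, and let $p_1,p_2:U\to M$ be plots with $\pi\circ p_1=\pi\circ p_2$. For every $u$ in a dense subset of $U$ there exists $g\in G$ such that $g\cdot p_1(u)=p_2(u)$, and such that
$$dp_2|_u(w)-d(g\circ p_1)|_u(w)$$
is a secant vector for every $w\in T_uU$.
\end{proposition}

\begin{proof}
Choose any function $\gamma:U\to G$ with $\gamma(u)\cdot p_1(u)=p_2(u)$. We begin with a classical observation on arbitrary functions, which goes back to Blumberg \cite{Blu22}. For $W$ in a countable base of $G$, let $C_W$ be the closure of $\gamma^{-1}(W)$ in $U$. The boundary of the closed set $C_W$ is nowhere dense. By Baire's theorem, the points that lie on none of these boundaries are dense in $U$. Fix such a point $u$, and put
$$g=\gamma(u),\qquad q=g\circ p_1,\qquad x=q(u)=p_2(u).$$

Let $W_n$ be a decreasing neighbourhood base at $g$, taken from the countable base. Then $u$ lies in $C_{W_n}$, and hence in its interior. Given $w$, choose $t_n\in(0,1/n)$ with $u+t_nw\in C_{W_n}$. Then choose $u_n\in\gamma^{-1}(W_n)$ within distance $t_n/n$ of $u+t_nw$. Thus $(u_n-u)/t_n\to w$ and $g_n:=\gamma(u_n)g^{-1}\to e$. Since $g_n\cdot q(u_n)=p_2(u_n)$, in a chart about $x$ we have
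$$\frac{g_n\cdot x-x}{t_n}=\frac{p_2(u_n)-p_2(u)}{t_n}-\frac{g_n\cdot q(u_n)-g_n\cdot q(u)}{t_n}.$$
By \eqref{e:quotient}, the right-hand side tends to $dp_2|_u(w)-dq|_u(w)$.
\end{proof}

\begin{proposition}[Descent]\label{p:descent}
Let $G$ be second countable, and let $Z\subseteq M$ be an invariant subset whose points satisfy the secant condition. If $\alpha\in\Omega^k(M)$ is basic along $Z$, then $\alpha|_Z=\pi_Z^*\beta$ for a unique $\beta\in\Omega^k(Z/G)$.
\end{proposition}

\begin{proof}
Let $p_1,p_2:U\to Z$ be as in Proposition~\ref{p:souriau}. Take $u$ and $g$ from Proposition~\ref{p:lifts}, and put $q=g\circ p_1$ and $x=q(u)$. By the secant condition, for each coordinate direction $i$ there are $\xi_i^n\in\g$ with
$$\xi_i^n\cdot x\longrightarrow\partial_ip_2(u)-\partial_iq(u).$$
Choose plots $c_n$ of $G$ near $u$ with $c_n(u)=e$ and $\partial_ic_n(u)=\xi_i^n$ for all $i$. By \eqref{e:chain}, $\partial_i(c_n\cdot q)(u)\to\partial_ip_2(u)$. Hence
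$$p_2^*\alpha|_u=\lim_{n\to\infty}(c_n\cdot q)^*\alpha|_u=q^*\alpha|_u=p_1^*\alpha|_u.$$
This holds on a dense subset of $U$, and so on all of $U$. Now apply Proposition~\ref{p:souriau}.
\end{proof}

\section{Straightening Isotopies}\label{s:straighten}

This section contains the estimates behind the main theorem. Let $E$ be a Banach space, and let $B$ be its open unit ball. No constant in this section depends on $E$.

By an \emph{isotopy} we mean a smooth map $h:[0,1]\times B\to E$, written $h_s(y)=y+f(s,y)$, with $f(0,\cdot)=0$. We call $f$ its \emph{displacement}. Write $D$ for the derivative in $y$, and let $|f|_{a,b}$ be the supremum over $[0,1]\times B$ of the operator norm of $\partial_s^aD^bf$. Put
$$\|f\|=\max_{a+b\leq3}|f|_{a,b},\qquad [f]=\max\big\{|f|_{2,0},\,|f|_{3,0},\,|f|_{2,1},\,|f|_{1,2},\,|f|_{0,3}\big\}.$$

\begin{lemma}\label{l:control}
If $[f]$, $|f(1,0)|$ and $|Df(1,0)|$ are all at most $\epsilon$, then $\|f\|\leq5\epsilon$.
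\end{lemma}

\begin{proof}
The function $s\mapsto\partial_sf(s,0)$ has mean $f(1,0)$, and its derivative is bounded by $\epsilon$. So $|\partial_sf(s,0)|\leq2\epsilon$. In the same way $|\partial_sDf(s,0)|\leq2\epsilon$. Integrating along rays in $B$ gives first $|f|_{1,1}\leq3\epsilon$ and then $|f|_{1,0}\leq5\epsilon$. Finally, $|f|_{0,b}\leq|f|_{1,b}$ for $b\leq2$, because $f(0,\cdot)=0$.
\end{proof}

\begin{definition}[Straightening]
Let $\lambda=11/20$. The \emph{straightening} of $h$ is
$$(Th)_s(y)=\lambda^{-1}\big(h_{(1+s)/2}\circ h_{1/2}^{-1}\circ h_{s/2}\big)(\lambda y).$$
\end{definition}

To first order, the composition halves the acceleration of trajectories, but it can triple the third derivative in $y$. Rescaling by $\lambda$ makes both quantities contract, because $1/2<\lambda<1/\sqrt3$.

\begin{lemma}[Contraction]\label{l:contraction}
There is a constant $C>0$ with the following property. If $\|f\|\leq1/10$, then $Th$ is a well-defined isotopy, and its displacement $\tilde f$ satisfies
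$$\tilde f(1,0)=\lambda^{-1}f(1,0),\qquad D\tilde f(1,0)=Df(1,0),\qquad [\tilde f]\leq\tfrac{10}{11}[f]+C\|f\|^2.$$
\end{lemma}

\begin{proof}
Put $\delta=\|f\|$. The map $f(\frac12,\cdot)$ is bounded by $\delta$ and is $\delta$-Lipschitz. By the contraction principle and the inverse function theorem, $h_{1/2}$ is a diffeomorphism from $B$ onto an open set containing $(1-\delta)B$. Since $h_{s/2}(\lambda B)\subseteq(\lambda+\delta)B\subseteq(1-\delta)B$, we may define a smooth map $z$ on $[0,1]\times\lambda B$ by
$$y+z(s,y)=h_{1/2}^{-1}\big(h_{s/2}(y)\big)\in B.$$
Thus $Th$ is well-defined. We have $(Th)_0=\id$ and $(Th)_1(y)=\lambda^{-1}h_1(\lambda y)$, which gives the two equalities.

The map $z$ satisfies
$$z=f\big(\tfrac s2,y\big)-f\big(\tfrac12,y+z\big).$$
Differentiate this identity up to three times, each time using $|Df|\leq1/10$ to absorb the highest derivative of $z$ on the right. We find that all derivatives of $z$ of order at most $3$ are $O(\delta)$.

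The displacement of $h_{(1+s)/2}\circ h_{1/2}^{-1}\circ h_{s/2}$ on $\lambda B$ is
$$\phi(s,y)=f\big(\tfrac s2,y\big)-f\big(\tfrac12,y+z\big)+f\big(\tfrac{1+s}2,y+z\big).$$
Apply $\partial_s^aD^b$ with $1\leq a+b\leq3$. Each term of the chain rule in which $z$ is differentiated also contains a derivative of $f$ of order at most $3$, and so is $O(\delta^2)$. For $a\geq1$ this leaves
$$\partial_s^aD^b\phi=2^{-a}(\partial_s^aD^bf)\big(\tfrac s2,y\big)+2^{-a}(\partial_s^aD^bf)\big(\tfrac{1+s}2,y+z\big)+O(\delta^2).$$
For $a=0$ it leaves three values of $\pm D^bf$, plus $O(\delta^2)$. Since $\tilde f(s,y)=\lambda^{-1}\phi(s,\lambda y)$, we obtain
$$|\tilde f|_{a,b}\leq\kappa_{a,b}|f|_{a,b}+O(\delta^2),$$
with the following factors.
$$\begin{array}{c|ccccc}
(a,b)&(2,0)&(3,0)&(2,1)&(1,2)&(0,3)\\ \hline
\kappa_{a,b}&1/(2\lambda)&1/(4\lambda)&1/2&\lambda&3\lambda^2
\end{array}$$
Here $1/(2\lambda)=10/11$ and $3\lambda^2=363/400<10/11$, and the other three factors are smaller.
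\end{proof}

\section{Basic Forms on Banach Manifolds}\label{s:banach}

We now apply straightening to a group action. Let $M$ be a Banach manifold, and fix $x\in M$. Use a chart to identify a neighbourhood of $x$ with an open set $O\subseteq E$ containing $B$, so that $x=0$. Put $\epsilon_0=\min\{1/50,\,1/(275C)\}$, where $C$ is the constant of Lemma~\ref{l:contraction}.

\begin{proposition}[Secants are Almost Tangent]\label{p:secant}
Let $c:[0,1]\to G$ be a smooth path from $e$ to $g$ with $c(s)\cdot B\subseteq O$ for all $s$. Suppose that the displacement $f$ of the isotopy $(s,y)\mapsto c(s)\cdot y$ satisfies $\|f\|\leq\epsilon\leq\epsilon_0$. Then
$$\dist(g\cdot x-x,\ \g\cdot x)\leq60\,\epsilon\,|g\cdot x-x|.$$
\end{proposition}

\begin{proof}
Put $\ell=|g\cdot x-x|\leq\epsilon$. We may assume that $\ell>0$. Let $k\geq0$ be the largest integer with $\lambda^{-k}\ell\leq\epsilon$, so that $\lambda^k\epsilon<\ell/\lambda$. Define smooth paths from $e$ to $g$ by
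$$c_0=c,\qquad c_{j+1}(s)=c_j\left(\tfrac{1+s}2\right)c_j\left(\tfrac12\right)^{-1}c_j\left(\tfrac s2\right).$$
We claim that, for $0\leq j\leq k$, the formula
$$h^j_s(y)=\lambda^{-j}\big(c_j(s)\cdot(\lambda^jy)\big)$$
makes sense in our chart for all $y\in B$, and that the displacement $f_j$ of $h^j$ satisfies
$$[f_j]\leq\epsilon,\qquad|f_j(1,0)|=\lambda^{-j}\ell,\qquad|Df_j(1,0)|\leq\epsilon.$$
This is true for $j=0$. If it is true for some $j<k$, then $\|f_j\|\leq5\epsilon\leq1/10$ by Lemma~\ref{l:control}. So $Th^j$ is defined, and it equals $h^{j+1}$. Lemma~\ref{l:contraction} gives the two conditions at $s=1$, as well as
$$[f_{j+1}]\leq\tfrac{10}{11}\epsilon+25C\epsilon^2\leq\epsilon.$$
This proves the claim.

Lemma~\ref{l:control} now gives $\|f_k\|\leq5\epsilon$. Let $\sigma(s)=c_k(s)\cdot x=\lambda^kf_k(s,0)$, and let $A_s=\id+Df_k(s,0)$ be the derivative at $x$ of the action of $c_k(s)$. Then
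$$|\sigma'(s)|\leq5\epsilon\lambda^k\leq10\ell,\qquad|A_s-\id|\leq5\epsilon\leq\tfrac1{10}.$$
By \eqref{e:chain}, the vector $w_s=A_s^{-1}\sigma'(s)$ lies in $\g\cdot x$. It satisfies $|w_s|\leq12\ell$, and so $|\sigma'(s)-w_s|\leq60\epsilon\ell$. Integrating, we find that $g\cdot x-x$ is within $60\epsilon\ell$ of $\int_0^1w_s\,ds$, which lies in the closure of $\g\cdot x$.
\end{proof}

\begin{corollary}\label{c:secant}
For any smooth action of a Lie group on a Banach manifold, every point satisfies the secant condition.
\end{corollary}

\begin{proof}
Let $\psi$ be the inverse of a chart of $G$, with $\psi(0)=e$. The map $F(\xi,y)=\psi(\xi)\cdot y$ is smooth near $(0,0)\in\g\times E$, with values in $O$. For $1\leq j\leq4$, its $j$th derivative is jointly continuous and vanishes on zero directions. After rescaling the chart of $M$, we therefore have a continuous seminorm $\nu$ on $\g$ and a constant $K$ with the following property. The map $F$ is defined on $V=\{\nu<1\}\times B$, and these four derivatives are bounded by $K$ when the base point and all directions lie in $V$.

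For $\nu(\xi)<1$, consider the path $c(s)=\psi(s\xi)$, whose displacement is $f(s,y)=F(s\xi,y)-y$. Multilinearity gives $|f|_{a,b}\leq K\nu(\xi)^a$ for $a\geq1$ and $a+b\leq4$. As $|f|_{0,b}\leq|f|_{1,b}$, we get $\|f\|\leq K\nu(\xi)$.

Now suppose that $(g_n\cdot x-x)/t_n\to v$, with $g_n=\psi(\xi_n)$ and $\xi_n\to0$. For large $n$, Proposition~\ref{p:secant} gives
$$\dist\Big(\frac{g_n\cdot x-x}{t_n},\ \g\cdot x\Big)\leq60K\nu(\xi_n)\,\Big|\frac{g_n\cdot x-x}{t_n}\Big|.$$
The right-hand side tends to $0$, so $v$ lies in the closure of $\g\cdot x$.
\end{proof}

\begin{theorem}[Descent on Banach Manifolds]\label{t:main}
Let $G$ be a second countable Lie group, modelled on a locally convex space, acting smoothly on a Banach manifold $M$. Then
$$\pi^*:\Omega^*(M/G)\longrightarrow\Omega^*_{\mathrm{basic}}(M)$$
is an isomorphism of differential graded algebras. Moreover, if $Z\subseteq M$ is any invariant subset and $\alpha\in\Omega^*(M)$ is basic along $Z$, then $\alpha|_Z$ is the pullback of a unique form on $Z/G$.
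\end{theorem}

\begin{proof}
The second statement follows from Corollary~\ref{c:secant} and Proposition~\ref{p:descent}. Take $Z=M$. By Lemmas~\ref{l:forms} and~\ref{l:basic}, the image of $\pi^*$ is exactly the set of basic forms. Finally, $\pi^*$ is injective by Proposition~\ref{p:souriau}, and pullbacks respect $d$ and $\wedge$.
\end{proof}

\section{Basic Forms on Fr\'echet Manifolds}\label{s:frechet}

On a Fr\'echet manifold the secant condition can fail. In this section we give three criteria for it to hold, and then apply them.

\begin{lemma}[Finite-Dimensional Groups]\label{l:finite}
If $G$ is finite-dimensional, then every $x\in M$ satisfies the secant condition.
\end{lemma}

\begin{proof}
Let $\mathfrak h=\{\eta\in\g\mid\eta\cdot x=0\}$, and choose a complement $\mathfrak m$. For $\eta\in\mathfrak h$, the curve $\exp(t\eta)\cdot x$ has zero velocity, and so is constant. Let $v\neq0$ be the limit of $(g_n\cdot x-x)/t_n$, with $g_n\to e$. For large $n$ we can write $g_n=\exp(\mu_n)\exp(\eta_n)$, with $\eta_n\in\mathfrak h$ and $\mu_n\to0$ in $\mathfrak m$. Then $g_n\cdot x=\exp(\mu_n)\cdot x$, and $\mu_n\neq0$. After passing to a subsequence, $\mu_n/|\mu_n|$ tends to some $\mu\in\mathfrak m$. By \eqref{e:quotient}, $(g_n\cdot x-x)/|\mu_n|\to\mu\cdot x\neq0$. Hence $v$ is a multiple of $\mu\cdot x$.
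\end{proof}

\begin{lemma}[Inverse Limits and Submanifolds]\label{l:limits}
Let $j_k:M\to M_k$ be smooth equivariant maps to Fr\'echet $G$-manifolds. Suppose that each neighbourhood of $0$ in $T_xM$ contains the preimage of a neighbourhood of $0$ under some $dj_k|_x$. If every $j_k(x)$ satisfies the secant condition, then so does $x$.
\end{lemma}

\begin{proof}
If $v$ is a secant vector at $x$, then $dj_k(v)$ is a secant vector at $j_k(x)$. It therefore lies in the closure of $\g\cdot j_k(x)=dj_k(\g\cdot x)$. As this holds for every $k$, each neighbourhood of $v$ meets $\g\cdot x$.
\end{proof}

The third criterion adapts the Sobolev methods of Ebin \cite{Ebi70}.

\begin{lemma}[Tensor Fields]\label{l:tensor}
Let $N$ be a closed finite-dimensional manifold, and let $\Diff(N)$ act on the space of smooth tensor fields of a fixed type. Let $x$ be such a field. Suppose that the operator $P\xi=\mathcal L_\xi x$, from vector fields of Sobolev class $H^{s+1}$ to tensor fields of class $H^s$, has closed range for all large integers $s$. Then $x$ satisfies the secant condition.
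\end{lemma}

\begin{proof}
Fix a large $s$. We use the following standard facts (see \cite{Ebi70}, and \cite{IKT13} for the underlying results on composition). The $H^{s+1}$ diffeomorphisms of $N$ form a Hilbert manifold and a topological group $\mathcal D$. Right translations are smooth, and their derivatives $R_g\xi=\xi\circ g$ are jointly continuous in $(g,\xi)$. The pullback $g^*y$ of an $H^s$ tensor field is jointly continuous in $(g,y)$. Since $x$ is smooth, $F(g)=g^*x-x$ is a smooth map $\mathcal D\to H^s$, with $dF|_e=P$.

Work in a chart of $\mathcal D$ about $e$. By joint continuity, the operator norms of $R_g$ and $(g^{-1})^*$ are bounded for $g$ near $e$. Differentiating $(k\circ g)^*x=g^*k^*x$ in $k$ gives $dF|_g\circ R_g=g^*\circ P$. Apply the open mapping theorem to $P$. We obtain a constant $K$ such that, for $g$ near $e$, each $w$ in the range of $dF|_g$ equals $dF|_g(\eta)$ for some $\eta$ with $|\eta|\leq K|w|$.

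Let $\Pi$ be the orthogonal projection onto the range of $P$, and let $\Pi^\perp=\id-\Pi$. For $w$ as above,
$$|\Pi^\perp w|=\big|\Pi^\perp(dF|_g-P)\eta\big|\leq K\,\big|dF|_g-P\big|\,|w|.$$
So, given $\epsilon>0$, there is a neighbourhood of $e$ on which $|\Pi^\perp w|\leq\epsilon|\Pi w|$ for all $w$ in the range of $dF$. The map $\Pi\circ F$ into the range of $P$ is a submersion at $e$. Choose a coordinate ball centred at $e$, inside this neighbourhood, on which $\Pi\circ F$ is linear. Integrating along the segment from $e$ to a point $g$ of this ball gives
$$|\Pi^\perp F(g)|\leq\epsilon\,|\Pi F(g)|.$$

A secant vector $v$ is a limit of vectors $F(g_n^{-1})/t_n$ with $g_n\to e$. Since $\epsilon$ is arbitrary, $\Pi^\perp v=0$. Smooth vector fields are dense in $H^{s+1}$, so $v$ is an $H^s$ limit of vectors in $\g\cdot x$. This holds for all large $s$, which proves the lemma.
\end{proof}

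\begin{theorem}[Descent on Fr\'echet Manifolds]\label{t:frechet}
Both conclusions of Theorem~\ref{t:main} hold in each of the following cases, where $N$ is a closed finite-dimensional manifold.
\begin{enumerate}
\item $G$ is finite-dimensional and second countable, and $M$ is any Fr\'echet manifold.
\item $G$ is the gauge group of a finite-dimensional, second countable principal bundle over $N$. The manifold $M$ is the space of smooth connections, the space of smooth sections of an associated bundle with finite-dimensional fibre, or the product of the two.
\item $G=\Diff(N)$, and $M$ is the space of pseudo-Riemannian metrics of a given signature, of almost complex structures, of symplectic forms, or of volume forms on $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The groups are all second countable, so it suffices to check the secant condition. Case (1) is Lemma~\ref{l:finite}. In case (2), $G$ acts smoothly on the Banach manifold $M_k$ of the corresponding objects of class $C^k$. Apply Corollary~\ref{c:secant} to $M_k$, and Lemma~\ref{l:limits} to the inclusions $M\to M_k$.

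In case (3), apply Lemma~\ref{l:limits} to the inclusion of $M$ into the space of all tensor fields of the relevant type. It remains to check the hypothesis of Lemma~\ref{l:tensor}. At a covector $\theta\neq0$, the symbol of $P$ sends $\xi$ to $\theta\otimes\xi^\flat+\xi^\flat\otimes\theta$ for a metric, and to $\theta\otimes J\xi-(\theta\circ J)\otimes\xi$ for an almost complex structure $J$. Both symbols are injective, so $P$ has closed range by the elliptic estimate. For a symplectic form or a volume form, $P\xi=d(\xi\hook x)$. The range then consists of all exact $H^s$ forms of the given degree, and it is closed by Hodge theory.
\end{proof}

\section{The Symplectic Quotient}\label{s:symplectic}

Let $\omega$ be a closed $G$-invariant $2$-form on $M$, for instance a weak symplectic form. A \emph{momentum map} is an equivariant map $\Phi:M\to\g^*$ whose components $\Phi^\xi$ are smooth and satisfy $(\xi\cdot x)\hook\omega=-d\Phi^\xi|_x$. Its zero set $Z$ is invariant, and we do not assume that $Z$ is a manifold.

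\begin{theorem}[Reduced Forms]\label{t:symplectic}
Let $G$ and $M$ be as in Theorem~\ref{t:main} or Theorem~\ref{t:frechet}, and let $Z$ be the zero set of a momentum map. Then there is a unique $2$-form $\omega_{\mathrm{red}}$ on $Z/G$ with $\pi_Z^*\omega_{\mathrm{red}}=\omega|_Z$, and it is closed.
\end{theorem}

\begin{proof}
If $v$ is the velocity at $x$ of a smooth curve in $Z$, then $\omega(\xi\cdot x,v)=-d\Phi^\xi(v)=0$. This applies to the vectors of $\g\cdot x$, and to the derivatives of any plot of $Z$. By \eqref{e:chain} and invariance, $\omega$ is basic along $Z$. So $\omega_{\mathrm{red}}$ exists and is unique. It is closed because $\pi_Z^*$ is injective.
\end{proof}

\section{Counterexamples}\label{s:counter}

We end by showing that neither hypothesis of Theorem~\ref{t:main} can be removed. Lin observed that descent fails when $\RR$, made discrete, acts on the line by translations \cite{Lin26}. In our examples the groups are connected.

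Let $G$ and $S$ be one of the following pairs of spaces of real sequences, indexed by $n\geq1$.
\begin{enumerate}
\item[(a)] $G=\ell^\infty$ and $S=\ell^2$.
\item[(b)] $G$ is the separable Hilbert space of sequences $\theta$ with $|\theta|^2=\sum\theta_n^2/n^2<\infty$, and $S$ is the Fr\'echet space of rapidly decreasing sequences.
\end{enumerate}
Regard $G$ as a Lie group under addition. Let $M=(S\otimes\CC)\times S\times\RR$, with coordinates $(z,q,\tau)$. Put $r_n=|z_n|^2$ and $b_n=2^{-n}$, and let $\sigma_n=\operatorname{Im}(\bar z_n\,dz_n)$. Define
\begin{align}
\theta\cdot(z,q,\tau)&=\Big(\big(e^{i\theta_n}z_n\big)_n,\ \big(q_n+\theta_n(b_n-r_n)\big)_n,\ \tau-\tfrac12\sum_n\theta_nr_n^2\Big),\label{e:action}\\
\alpha&=d\tau+\sum_n\Big(\big(b_n-\tfrac12r_n\big)\sigma_n-r_n\,dq_n\Big).\label{e:alpha}
\end{align}

\begin{lemma}\label{l:counter}
In both cases, \eqref{e:action} is a smooth action of $G$ on $M$, and $\alpha$ is a basic $1$-form.
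\end{lemma}

\begin{proof}
Formula \eqref{e:action} preserves each $r_n$, so it defines an action. Termwise multiplication is a continuous bilinear map $G\times S\to S$ and $S\times S\to S$; in case (b) this uses $|\theta_n|\leq n|\theta|$. The $\ell^2$ pairing is continuous on $S$. Hence $\alpha$ and the last two components of the action are continuous polynomial maps, and the sums converge absolutely.

The first component is linear in $z$. Its $k$th derivative in $\theta$, in the directions $\eta^1,\dots,\eta^k$, is $(i^k\eta^1_n\cdots\eta^k_ne^{i\theta_n}z_n)_n$. These derivatives exist and are jointly continuous, by the continuity of multiplication and the inequalities $|e^{it}-1|\leq|t|$ and $|e^{it}-1-it|\leq t^2$. So the action is smooth.

For fixed $\theta$, the action preserves $\sigma_n$, and so
$$\theta^*\alpha-\alpha=-\sum_n\theta_nr_n\,dr_n+\sum_nr_n\theta_n\,dr_n=0.$$
For $\xi\in\g$ we have $\sigma_n(\xi\cdot x)=\xi_nr_n$, and so
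$$\alpha(\xi\cdot x)=\sum_n\xi_n\Big(-\tfrac12r_n^2+\big(b_n-\tfrac12r_n\big)r_n-r_n(b_n-r_n)\Big)=0.$$
Thus $\alpha$ is invariant and horizontal.
\end{proof}

\begin{theorem}[Failure of Descent]\label{t:counter}
In both cases, the basic form $\alpha$ is not the pullback of a form on $M/G$. Thus Theorem~\ref{t:main} fails for a connected abelian Banach--Lie group acting on a separable Hilbert space. It also fails for a connected, second countable, abelian Hilbert--Lie group acting on a separable Fr\'echet space.
\end{theorem}

\begin{proof}
Consider the plot
$$p:(0,1)\to M,\qquad p(u)=\big((\sqrt{b_n})_n,\ 0,\ -\pi u\big),$$
and the point $x=((\sqrt{b_n})_n,0,0)$. Expand $u=\sum m_n4^{-n}$ with $m_n\in\{0,1,2,3\}$, and put $\theta_n=2\pi m_n$. This sequence is bounded, so it lies in $G$ in both cases. At $x$ we have $r_n=b_n$. Hence $\theta$ fixes the first two components of $x$, and it changes the third by
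$$-\tfrac12\sum_n2\pi m_n4^{-n}=-\pi u.$$
So $p(u)=\theta\cdot x$, and $p$ lies in a single orbit. It therefore projects to the same plot of $M/G$ as the constant plot at $x$. But $p^*\alpha=-\pi\,du\neq0$. By Proposition~\ref{p:souriau}, $\alpha$ does not descend.
\end{proof}

\begin{remark}
In case (b), the sequence with a single entry $2\pi$ in position $n$ tends to $0$ in $G$ as $n\to\infty$, and it moves $x$ by $-\pi4^{-n}\partial_\tau$. So $-\partial_\tau$ is a secant vector on which $\alpha$ does not vanish. In both cases, the forms $\alpha\wedge dt_1\wedge\dots\wedge dt_{k-1}$ on $M\times\RR^{k-1}$ give counterexamples in every degree $k\geq1$.
\end{remark}

These actions are constructed by hand. For the natural actions of diffeomorphism groups, Lemma~\ref{l:tensor} needs a closed range, and we do not know whether this assumption can be avoided.

\begin{question}
Let $\Diff(N)$ act on the space of all smooth tensor fields of a given type on a closed manifold $N$. Is every basic form the pullback of a form on the quotient?
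\end{question}

\begin{thebibliography}{BWZ24}

\bibitem[BWZ24]{BWZ24} G.~Barbieri, J.~Watts and F.~Ziegler, \emph{Remarks on diffeological Frobenius reciprocity}, arXiv:2403.03927.

\bibitem[Blu22]{Blu22} H.~Blumberg, \emph{New properties of all real functions}, Trans. Amer. Math. Soc. \textbf{24} (1922), 113--128.

\bibitem[DR18]{DR18} T.~Diez and G.~Rudolph, \emph{Slice theorem and orbit type stratification in infinite dimensions}, arXiv:1812.04698.

\bibitem[DR24]{DR24} T.~Diez and G.~Rudolph, \emph{Symplectic reduction in infinite dimensions}, arXiv:2409.05829.

\bibitem[Ebi70]{Ebi70} D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math., vol.~15, Amer. Math. Soc., 1970, 11--40.

\bibitem[HMS11]{HMS11} G.~Hector, E.~Mac\'ias-Virg\'os and E.~Sanmart\'in-Carb\'on, \emph{De Rham cohomology of diffeological spaces and foliations}, Indag. Math. \textbf{21} (2011), 212--220.

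\bibitem[IZ13]{IZ13} P.~Iglesias-Zemmour, \emph{Diffeology}, Math. Surveys Monogr., vol.~185, Amer. Math. Soc., 2013.

\bibitem[IKT13]{IKT13} H.~Inci, T.~Kappeler and P.~Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. \textbf{226} (2013), no.~1062.

\bibitem[KW16]{KW16} Y.~Karshon and J.~Watts, \emph{Basic forms and orbit spaces: a diffeological approach}, SIGMA \textbf{12} (2016), 026.

\bibitem[KM97]{KM97} A.~Kriegl and P.~W. Michor, \emph{The Convenient Setting of Global Analysis}, Math. Surveys Monogr., vol.~53, Amer. Math. Soc., 1997.

\bibitem[Lin26]{Lin26} Y.~Lin, \emph{Descent of basic forms to quotients by locally free Lie group actions}, arXiv:2605.01891.

\bibitem[Miy21]{Miy21} D.~Miyamoto, \emph{The basic de Rham complex of a singular foliation}, arXiv:2102.10091.

\bibitem[Nee06]{Nee06} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. \textbf{1} (2006), 291--468.

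\bibitem[Wat12]{Wat12} J.~Watts, \emph{Diffeologies, Differential Spaces, and Symplectic Geometry}, Ph.D. thesis, University of Toronto, 2012, arXiv:1208.3634.

\bibitem[Wat13]{Wat13} J.~Watts, \emph{The orbit space and basic forms of a proper Lie groupoid}, arXiv:1309.3001.

\end{thebibliography}

\end{document}
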